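\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\Glo}{\Gamma_{\rm low}}
\newcommand{\Gup}{\Gamma_{\rm up}}

\begin{document}
\title{Limits of Covert Communication with an\\ Arbitrary Uninformed Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A jammer that sends Gaussian noise of random power lets Alice convey $\mathcal O(n)$ bits to Bob in $n$ uses of an additive white Gaussian noise (AWGN) channel, while warden Willie's detection advantage stays below a given $\eps$. We study the largest such rate $C(\eps)$ over all codes and all jamming signals independent of Alice. Let $\rho$ be twice the jamming-to-noise ratio at Bob, and let $c^2$ be the signal-to-jamming ratio at Bob divided by that at Willie. We show that the best noise jammer attains the slope $c^2\rho/(1+\rho)$ at $\eps=0$. If Bob hears the jammer better than Willie does, we find $C(\eps)$ exactly for all small $\eps$, and its slope is $c^2\rho$. Otherwise, for $c\le1$, we prove that the slope is exactly $\min\{c^2\rho,\ \log(1+\rho)+(1-c)^2\rho\}$. It is attained by a jammer that imitates Alice, with a key whose length grows arbitrarily slowly. In the remaining case, where $c>1$, we determine the slope to within two bits for $c\le2$, and to within a factor $1+\mathcal O(\rho^2)$ for $c\ge2$.
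\end{abstract}

\section{Introduction}

Encryption conceals what Alice tells Bob. Covert communication also conceals, from a warden Willie, that she is transmitting at all. On AWGN channels with known statistics, only $\mathcal O(\sqrt n)$ bits can be sent in this way in $n$ channel uses \cite{bash,bloch,wang}. Positive rates become possible when Willie is unsure of his own channel \cite{lee,che}.

Sobers, Bash, Guha, Towsley, and Goeckel \cite{sobers} created such uncertainty with an \emph{uninformed} jammer, which does not know whether Alice transmits. Their jammer sends Gaussian noise and redraws its power in every slot. They proved that, for each $\eps>0$, some positive rate is achievable while Willie's false alarm and missed detection probabilities sum to more than $1-\eps$. They gave no converse.

Later work optimized noise jammers over antennas \cite{shmuel} and over power distributions \cite{leong,chen}. The closest result is that of Chen \emph{et al.}\ \cite{chen}. Their jammer is either silent or has a power uniform on an interval, and it lets Alice's power at Willie reach $2\eps/(1-\eps^2)$ times the mean jamming power. Coded jammers have been studied for discrete memoryless channels by ZivariFard, Bloch, and Nosratinia \cite{zivari}. For the AWGN model of \cite{sobers}, we know of no earlier converse that covers all jammers and all codes.

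Here we drop every restriction on the jamming signal other than its mean power. Let $\rho$ and $c$ be as in the abstract, and let $C(\eps)$ be the covert capacity in nats. Our \emph{main contributions} are:
\begin{enumerate}
\item A converse for every $\eps$, which is tight when Bob can remove the jamming, and the exact capacity with noise jammers (Theorem~\ref{thm:noise}). In particular, no uninformed jammer supports a positive rate with vanishing detectability.
\item A jammer that sends the sum of a random number of Alice's own codewords (Theorem~\ref{thm:ach}). As $\eps\to0$, it can outperform every noise jammer by a factor as large as $1+\rho$. It needs only a key of unbounded length, which addresses a question raised in \cite{sobers}.
\item A matching converse. When Willie hears the jammer at least as well as Bob does and $c\le1$, Theorem~\ref{thm:main} gives
\[
\lim_{\eps\to0}\frac{C(\eps)}{\eps}=\min\{c^2\rho,\ \log(1+\rho)+(1-c)^2\rho\}.
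\]
For $c>1$ we obtain close bounds, but not the exact constant.
\end{enumerate}

The converse rests on the following observation. A jammer that hides one copy of Alice must also partly hide almost $1/\eps$ copies. Bob's decoder must therefore work, with non-vanishing probability, on an interference channel with almost $1/\eps$ users.

Several ingredients are borrowed. Hiding one item in a uniformly distributed count is the uniform mechanism of differential privacy \cite{geng}. Jamming with codewords that the intended receiver can exploit is familiar from secrecy \cite{lai,he}. Our sparse signalling combines capacity per unit cost \cite{verdu} with a codebook common to many users \cite{poly}. Converses for the symmetric many-user interference channel, and the special role of unit cross gain, appear in \cite{jafar,nam}. Our bound for that channel uses the change of measure of \cite{ppv}, the submodularity of the entropy of sums \cite{madiman}, and the regularity of Gaussian-smoothed densities, as exploited in \cite{pw}.

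Section II gives the model. Section III treats noise jammers and removable jammers, and Section IV introduces the imitating jammer. Section V proves the converse and the main theorem. Sections VI and VII discuss the results and what remains open.

\section{System Model and Metrics}

\subsection{System Model}

We use the AWGN model of \cite{sobers}. There is a fixed number $T$ of slots, each of $n$ complex symbols, and Alice may transmit in slot $0$. Write $d_{x,y}$ for the distance from $x$ to $y$, $\alpha$ for the path-loss exponent, $\sigma_{\rm b}^2$ and $\sigma_{\rm w}^2$ for the noise powers, and $P_{\max}$ for the jammer's limit on mean power per symbol. After rescaling, Bob and Willie observe
\begin{equation}\label{eq:model}
Y=cX+G+N,\qquad Z=X+G+\sqrt w\,N'
\end{equation}
when Alice transmits ($H_1$), and the same with $X=0$ when she does not ($H_0$). The noises $N,N'$ are $\CN(0,I)$ and independent of the signals. The jamming signal satisfies $\E|G_i|^2\le P$ in every coordinate, and
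\[
c=\Big(\frac{d_{\rm a,w}\,d_{\rm j,b}}{d_{\rm a,b}\,d_{\rm j,w}}\Big)^{\alpha/2},\qquad
w=\frac{\sigma_{\rm w}^2d_{\rm j,w}^\alpha}{\sigma_{\rm b}^2d_{\rm j,b}^\alpha},\qquad
P=\frac{P_{\max}}{\sigma_{\rm b}^2d_{\rm j,b}^\alpha}.
\]
Thus $w>1$ means that Bob hears the jammer better than Willie does. We put
\[
\rho=2P,\qquad L=\log(1+\rho).
\]

Alice's message $\mu$ is uniform on $M$ values. She shares with Bob a key $\kappa$ of any length, independent of $\mu$. Her signal $X$ is a possibly random function of $(\mu,\kappa)$, is supported on slot $0$, and has no power constraint. Bob decodes from $(\kappa,Y)$. The jammer is \emph{uninformed}: $G$ is independent of $(\mu,\kappa,X)$ and has the same law under both hypotheses. That law is otherwise arbitrary, within and across slots.

A \emph{noise jammer} is one that draws the powers of the slots from an arbitrary joint law and, given these powers, sends white circular Gaussian noise.

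\subsection{Metrics and Notation}

Willie knows the whole scheme and sees all slots. His best test has $\Prob_{\rm FA}+\Prob_{\rm MD}=1-\eps_n$, where $\eps_n$ is the total variation distance between the two laws of $Z$. For $0<\eps<1$, a sequence of schemes is \emph{$\eps$-covert} if $\limsup_n\eps_n\le\eps$. It is \emph{reliable} if Bob's error probability under $H_1$ tends to zero. The capacity $C(\eps)$ is the supremum of the rates $R$ for which there is a reliable $\eps$-covert sequence with $M\ge e^{nR}$. We write
\begin{equation}\label{eq:aeps}
k=\lceil1/\eps\rceil,\qquad a_\eps=\frac{P}{\sum_{j\ge1}(1-j\eps)_+}.
\end{equation}
If $1/\eps$ is an integer then $a_\eps=\rho\eps/(1-\eps)$. In general $a_\eps/\eps\to\rho$ as $\eps\to0$.

Logarithms are natural, $x\cdot y=\operatorname{Re}\langle x,y\rangle$, and $\phi_s$ is the density of $\CN(0,sI)$. We denote the slot-$0$ parts of $G,N,Z$ by $G_0,N_0,Z_0$, and identify $X$ with its slot-$0$ part. In all our constructions the jammer acts independently in different slots, so only slot $0$ is of use to Willie.

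We use the standard compound-channel form of random coding: if the channel is one of finitely many known memoryless channels, i.i.d.\ codewords achieve every rate below the least of the mutual informations. Bob runs one information-density threshold test for each channel.

\section{Noise Jammers and Removable Jammers}

\subsection{The Power Available to Alice}

An arbitrary $X$ may be aligned with $G$ in a few directions, so we first discard these. Let $\Pi$ be the orthogonal projection of $\C^n$ onto the span of the eigenvectors of
\[
\Sigma=\E[G_0G_0^*]+\E\big[XX^*\one\{|X|^2\le n^{1.1}\}\big]
\]
with eigenvalue at most $n^{1/2}$. Since $\operatorname{tr}\Sigma\le Pn+n^{1.1}$, the complementary projection $\Pi^\perp$ has rank $\mathcal O(n^{0.6})$. Let $V$ be $G_0$ or a copy of $X\one\{|X|^2\le n^{1.1}\}$. If $x$ is independent of $V$ and $|x|^2\le n^{1.1}$, then
\begin{equation}\label{eq:orth}
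\E|\langle\Pi x,\Pi V\rangle|^2\le n^{1.6}.
\end{equation}
Put $U_n=|\Pi G_0|^2/n$. Put $A_n=|\Pi X|^2/n$ if $|X|^2\le n^{1.1}$, and $A_n=\infty$ otherwise. In all converse arguments we pass to a subsequence along which $(U_n,A_n)$ converges in law to $(U,A)\in[0,\infty)\times[0,\infty]$. The limits are independent, and $\E U\le P$.

\begin{lem}\label{lem:power}
For an $\eps$-covert sequence, let $a_*=\operatorname{ess\,inf}A$. Then:
\begin{enumerate}
\item[(i)] $a_*\le a_\eps$ and $\Prob(U\ge(k-1)a_*)>0$;
\item[(ii)] $\E\min(A,\delta)\le\eps(\rho+2\delta)$ for every $\delta>0$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let Willie compute $\Theta=|\Pi Z_0|^2/n-w$ if $|Z_0|^2\le n^{1.05}$, and $\Theta=\infty$ otherwise. Under $H_0$, $\Theta-U_n\to0$ in probability. Under $H_1$, by \eqref{eq:orth}, with probability tending to one either $\Theta=\infty$, or $A_n<\infty$ and $\Theta=U_n+A_n+o(1)$. Comparing the two probabilities of $\{\Theta\le t+2\delta\}$ gives $\Prob(U\le t)-\Prob(U+A\le t+3\delta)\le\eps$. Letting $\delta\to0$, we obtain
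\begin{equation}\label{eq:window}
\Prob(U\le t<U+A)\le\eps\qquad\text{for all }t.
\end{equation}

(i) By \eqref{eq:window}, $a_*$ is finite and every interval $(t-a_*,t]$ contains $U$ with probability at most $\eps$. Hence $\Prob(U\ge ja_*)\ge1-j\eps$ for integers $j\ge1$. Taking $j=k-1$ gives the second claim. Summing over $j$ gives $P\ge\E U\ge a_*\sum_{j\ge1}(1-j\eps)_+$, which is the first.

(ii) Inequality \eqref{eq:window} also holds with $\min(A,\delta)$ in place of $A$. Write $\E\min(A,\delta)=s\eps$, and assume $s>\delta$, as otherwise there is nothing to prove. For $x\ge0$, integration over $t\in[0,x+\delta]$ gives $s\,\Prob(U\le x)\le x+\delta$. Thus
\[
P\ge\int_0^{s-\delta}\Big(1-\frac{x+\delta}{s}\Big)dx=\frac{(s-\delta)^2}{2s}\ge\frac s2-\delta .
\]
\end{IEEEproof}

The next lemma is the usual change of measure, arranged so that the discarded directions cost nothing.

\begin{lem}\label{lem:meta}
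Let $\Omega$ be independent of $(\mu,\kappa,X)$, and let $O,x$ be random vectors such that $\Pi^\perp N_0$ is independent of $(\mu,\kappa,X,\Omega,O,x)$. Suppose that on an event $\cE$ we have $|x|^2=\mathcal O(n^{1.1})$, and a fixed function of $(\kappa,\Omega,O,x+\Pi^\perp N_0)$ equals $\mu$. Let $p$ be the conditional density of $O$ given $(\mu,\kappa,X,\Omega)$, and let $r$ be any fixed density. Then
\[
\E\big[\one_\cE\,r(O)/p(O)\big]\le e^{o(n)}/M .
\]
\end{lem}

\begin{IEEEproof}
On $\C^q$ we have $\phi_1(y-x)\le(1+n^2)^qe^{|x|^2/n^2}\phi_{1+n^2}(y)$ for all $y$. Take $q=\operatorname{rank}\Pi^\perp$ and integrate first over $\Pi^\perp N_0$. At the cost of a factor $e^{o(n)}$, this replaces $x+\Pi^\perp N_0$ in the decoder by an independent Gaussian vector. The weight $r/p$ then replaces $O$ by an independent vector of density $r$. The decoder's input is now independent of $\mu$, so it is correct with probability at most $1/M$.
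\end{IEEEproof}

\subsection{Capacity}

\begin{thm}\label{thm:noise}
For every $0<\eps<1$:
\begin{enumerate}
\item[(a)] $C(\eps)\le\log(1+c^2a_\eps)$, even if $G$ is revealed to Bob. Equality holds if $G$ is revealed to Bob, or if $w>1+c^2a_\eps$.
\item[(b)] If only noise jammers are allowed, the capacity is
\[
\log\Big(1+\frac{c^2a_\eps}{1+(k-1)a_\eps}\Big)=\frac{c^2\rho}{1+\rho}\,\eps+o(\eps).
\]
\end{enumerate}
\end{thm}

\begin{IEEEproof}
\emph{Converse:} Fix $\delta>0$ and put $s=1+c^2(a_*+\delta)$. Apply Lemma~\ref{lem:meta} with $O=\Pi(cX+N_0)$, $x=c\Pi^\perp X$, and $r=\phi_s$, where $\Omega$ consists of $G$ and the noise outside slot $0$. Let $\cE$ be the event that Bob is correct, that $A_n\le a_*+\delta$, and that $|\Pi X\cdot N_0|$ and $\big||\Pi N_0|^2-n\big|$ are at most $n^{0.9}$. Its probability is bounded away from zero, and $\log(p/r)\le n\log s+o(n)$ on it. Hence $R\le\log s$. Letting $\delta\to0$ and using Lemma~\ref{lem:power}(i) gives the bound in (a).

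For a noise jammer, $U_n$ differs from the power of slot $0$ by a quantity that tends to zero in probability. By Lemma~\ref{lem:power}(i), that power is at least $v=((k-1)a_*-\delta)_+$ with probability bounded away from zero. Condition on this event. Bob's error probability still tends to zero, and $G_0$ is now the sum of $\CN(0,vI)$ noise and an independent remainder. Add the projection of this noise under $\Pi$ to $O$, and put everything else in $G$ into $\Omega$. The same argument, with noise power $1+v$, gives
\[
R\le\log\Big(1+\frac{c^2a_*}{1+(k-1)a_*}\Big)
\]
as $\delta\to0$. The right side increases with $a_*$, and $a_*\le a_\eps$.

\emph{Construction:} The jammer draws an integer $K\ge0$ with $\Prob(K\ge j)=(1-j\eps)_+$. Then $K\le k-1$ and $a_\eps\E K=P$, and the laws of $K$ and $K+1$ are at distance $\eps$. The jammer sends $\CN(0,Ka_\eps I)$. Alice uses a secret codebook with i.i.d.\ $\CN(0,a_\eps)$ entries.

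\emph{Analysis:} Willie sees white Gaussian noise of power $w+Ka_\eps$ or $w+(K+1)a_\eps$, so $\eps_n\le\eps$. Random coding gives the rate in (b). It gives the rate in (a) if Bob can subtract $G$.

Now let $w>1+c^2a_\eps$, and replace $a_\eps$ by any smaller $a>0$. For $1\le j<k$, generate a public codebook with i.i.d.\ $\CN(0,ja)$ entries and rate strictly between $\log(1+ja/w)$ and $\log(1+ja/(1+c^2a))$. When $K=j$, the jammer sends a uniform word of this codebook.

The soft-covering lemma \cite{han,cuff} states that, when the rate of an i.i.d.\ codebook exceeds the mutual information, the expected total variation between its output law and the i.i.d.\ output law tends to zero. Thus Willie's two laws change by $o(1)$ from those for the noise jammer. Bob finds $K$ from his received energy, decodes the jammer's word while treating $cX$ as Gaussian noise, and subtracts it. With probability tending to one the codebooks also meet the power constraint in every coordinate, so a good deterministic choice exists. This achieves $\log(1+c^2a)$.
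\end{IEEEproof}

For $\eps<1/2$, the power $a_\eps$ exceeds the value $2P\eps/(1-\eps^2)$ of \cite{chen}. The gain in rate from leaving the class of noise jammers is much larger, as we show next.

\section{A Jammer that Imitates Alice}

When $w\le1$, the interval of codebook rates used above is empty. Instead of making its signal look like noise, the jammer now makes it look like several copies of Alice.

\begin{lem}\label{lem:imitate}
Let $\xi\in\C^d$ have mean zero, finite fourth moments, and $\E|\xi_i|^2\le\rho/k$ in each coordinate. Let $\xi^{(1)},\xi^{(2)},\dots$ be independent copies of $\xi$, and let $N\sim\CN(0,I_d)$. For every $w$,
\[
C(\eps)\ge\frac1d\,I\big(\xi;\ c\xi+\xi^{(1)}+\dots+\xi^{(k-1)}+N\big).
\]
A key taking $B_n$ values suffices, for any sequence $B_n\to\infty$.
\end{lem}

\begin{IEEEproof}
\emph{Construction:} Generate $B_n$ public codebooks of $M=\lceil e^{nR}\rceil$ words each. Every word consists of $\lfloor n/d\rfloor$ independent copies of $\xi$, padded with zeros. A uniform key selects Alice's codebook. The jammer draws $K$ uniformly from $\{0,\dots,k-1\}$ and sends the sum of $K$ words, chosen independently and uniformly from all $B_nM$ words.

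\emph{Analysis:} Fix the codebooks. To Willie, Alice's signal is one more uniformly chosen word. His two laws are therefore the outputs of a single channel with inputs $K$ and $K+1$, and $\eps_n\le1/k\le\eps$.

Now average over the codebooks. Except with probability at most $k/B_n+k^2/M$, the jammer's words have distinct indices and lie outside Alice's codebook. In that case Bob faces one of $k$ memoryless channels, indexed by $K$. The one with $K=k-1$ has the least mutual information, so his mean error probability tends to zero at every rate below the stated one.

Finally, by Chebyshev's inequality and a union bound, the empirical first and second moments of the $B_nM$ words converge to those of $\xi$, uniformly over the coordinates. The limiting jamming power is at most $(\rho/k)\E K<P$. Hence some deterministic choice of codebooks is reliable and meets the power constraint.
\end{IEEEproof}

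We shall take $\xi$ to be a rare pulse from a dictionary. Bob can explain a received pulse $cv$ as $j$ jamming pulses $v$ together with a noise excursion $(c-j)v$. The next lemma shows that the cost of the cheapest such explanation can be attained as a divergence.

\begin{lem}\label{lem:pulse}
For every $\gamma>0$ there are $d$, $\lambda>0$, and $v_1,\dots,v_F\in\C^d$ with the following properties. First, $\frac\lambda F\sum_f|v_{f,i}|^2\le\rho$ for each coordinate $i$. Second, if $W$ is the sum of $\CN(0,I_d)$ noise and a Poisson$(\lambda)$ number of independent uniformly chosen vectors $v_f$, then
\[
\frac{\lambda}{dF}\sum_{f=1}^FD(P_{W+cv_f}\|P_W)\ge\min_{j\in\mathbb Z_{\ge0}}\big[jL+(c-j)^2\rho\big]-\gamma .
\]
\end{lem}

\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{thm}\label{thm:ach}
For all $c$ and $w$, and with a key of any unbounded length,
\[
\liminf_{\eps\to0}\frac{C(\eps)}\eps\ge\Glo:=\max\Big\{\frac{c^2\rho}{1+\rho},\ \min_{j\in\mathbb Z_{\ge0}}\big[jL+(c-j)^2\rho\big]\Big\}.
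\]
\end{thm}

\begin{IEEEproof}
The first term follows from Lemma~\ref{lem:imitate} with $\xi\sim\CN(0,\rho/k)$.

For the second, fix the dictionary of Lemma~\ref{lem:pulse} and let $k>\lambda$. Let $\zeta$ equal each $v_f$ with probability $\lambda/(kF)$, and let it be $0$ otherwise. Then $\xi=\zeta-\E\zeta$ satisfies the hypotheses of Lemma~\ref{lem:imitate}. Centering does not affect mutual information. With $Y_k=c\zeta+\zeta^{(1)}+\dots+\zeta^{(k-1)}+N$, dropping the nonnegative term for $\zeta=0$ gives
\[
k\,I(\zeta;Y_k)\ge\frac\lambda F\sum_fD(P_{Y_k|\zeta=v_f}\|P_{Y_k}).
\]
As $k\to\infty$, the two laws in the divergence converge weakly to $P_{W+cv_f}$ and $P_W$. The claim follows from the weak lower semicontinuity of divergence, Lemma~\ref{lem:pulse}, and $k\eps\to1$.
\end{IEEEproof}

\section{Optimality of Imitation}

\subsection{From One Covert User to Many Interfering Users}

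Let $(\mu_i,\kappa_i,X_i)$, $i\ge1$, be independent copies of $(\mu,\kappa,X)$, independent of $G$ and $N$. We call them \emph{users}, and write $A_{n,i}$ for the value of $A_n$ for user $i$.

\begin{lem}\label{lem:reduce}
Let $w\le1$ and $0<\gamma<1/4$. Let $\eps$ be sufficiently small in terms of $\gamma$ and $P$, and put $J=\lceil(1-4\gamma)/\eps\rceil$. For every reliable $\eps$-covert sequence there are $\eta>0$ and, for each large $n$ in the subsequence, a random vector $G'$ independent of $N$ and of users $1,\dots,J$, such that the following event has probability at least $\eta$:
\begin{enumerate}
\item[(i)] for every $i\le J$, Bob's decoder with key $\kappa_i$ returns $\mu_i$ on the input $cX_i+\sum_{l\le J,\,l\ne i}X_l+G'+N$;
\item[(ii)] $\sum_{i\le J}A_{n,i}\le\rho$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Put $W=G+N$ and $\ell=\lfloor(1-\gamma)/\eps\rfloor$. For $i\le j$, say that user $i$ is \emph{served at stage $j$} if the decoder with key $\kappa_i$ returns $\mu_i$ on the input $cX_i+\sum_{l\le j,\,l\ne i}X_l+W$.

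\emph{Step 1: each user is served on arrival.} Since $w\le1$, we obtain $W$ and $W+X$ from Willie's two observations by adding independent noise. Their laws are thus at distance at most $\eps_n$. Set $\tilde W_0=W$. By successive maximal couplings, construct $\tilde W_j$ with the law of $W$, independent of the users after $j$, and such that
\[
\Prob(\tilde W_j\ne\tilde W_{j-1}+X_j)\le\eps_n .
\]
On the input $cX_j+\tilde W_{j-1}$, the decoder errs with the original error probability. By a union bound, with probability at least $1-\ell\eps-o(1)\ge\gamma-o(1)$, user $j$ is served at stage $j$ for every $j\le\ell$.

\emph{Step 2: at some stage, most users are served together.} Let $s_j$ be the number of users served at stage $j$. Let $\mathcal F_j$ be the $\sigma$-field generated by $W$, the unordered collection of the first $j$ users, and the ordered list of users $j+1,\dots,\ell$. These $\sigma$-fields decrease with $j$, and $s_j$ is $\mathcal F_j$-measurable. By exchangeability, user $j$ is served at stage $j$ with conditional probability $s_j/j$ given $\mathcal F_j$. So the event
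\[
\mathcal D_j=\{\text{user $j$ is served at stage $j$, and }s_j\le(1-\gamma)j\}
\]
belongs to $\mathcal F_{j-1}$ and satisfies $\Prob(\mathcal D_j\mid\mathcal F_j)\le1-\gamma$. With $h=\lfloor\gamma/\eps\rfloor$, successive conditioning shows that $\bigcap_{\ell-h<j\le\ell}\mathcal D_j$ has probability at most $(1-\gamma)^h$. This is below $\gamma/8$ for small $\eps$. Each $j$ in this range exceeds $(1-2\gamma)/\eps$. Together with Step 1, this shows that with probability at least $7\gamma/8-o(1)$ some stage $j\le\ell$ has $s_j>(1-3\gamma)/\eps$.

\emph{Step 3: energy.} Put $\delta=\sqrt\eps$. By Lemma~\ref{lem:power}(ii), the sum $\sum_{i\le\ell}\min(A_{n,i},\delta)$ has mean at most $(1-\gamma)(\rho+2\delta)+o(1)$. Its variance is at most $\delta$ times its mean. For small $\eps$ and large $n$, it therefore exceeds $\rho$ with probability at most $\gamma/4$. When it does not exceed $\rho$, at most $\rho/\sqrt\eps\le\gamma/\eps-1$ users have $A_{n,i}>\delta$, and the energies of the others sum to at most $\rho$.

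Consequently, with probability at least $\gamma/2$, there are a stage $j\le\ell$ and $J$ users served at that stage whose energies sum to at most $\rho$. One fixed choice of the stage and the users works with probability at least $\eta=\gamma/(\ell2^{\ell+1})$. Relabel these users $1,\dots,J$. Let $G'$ be $G$ plus the signals of the other users present at that stage.
\end{IEEEproof}

Fano's inequality applied at this point would lose a factor $\eta$. We avoid this loss by conditioning on the event of Lemma~\ref{lem:reduce}. We also split Bob's observation into $m$ parts, each containing Alice's signal with gain $b$ and noise of power $u$, and possibly one further part free of interference.

\begin{lem}\label{lem:many}
In the setting of Lemma~\ref{lem:reduce}, put $a=\rho/J$. Fix an integer $m\ge1$ and $b,u>0$. Put $c_0=c-mb$ and $u_0=1-mu$, and assume that either $u_0>0$ or $c_0=u_0=0$. There are numbers $h_0,\dots,h_J$, depending on $n$, such that as $n\to\infty$
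\begin{align}
h_j-h_0&\le n\log(1+ja/u)+o(n),\label{eq:h1}\\
h_{j+1}-2h_j+h_{j-1}&\le\mathcal O(1).\label{eq:h2}
\end{align}
Moreover, whenever $j_1,\dots,j_m\ge1$ are integers with $\sum_g(j_g-1)\le J-1$,
\begin{equation}\label{eq:h3}
\log M\le\sum_{g=1}^m\Big[h_{j_g}-h_{j_g-1}+\frac{2n(b-1)_+a}{u+j_ga}+\frac{n(b-1)^2a}u\Big]+\frac{nc_0^2a}{u_0}+o(n).
\end{equation}
The term $nc_0^2a/u_0$ is omitted when $u_0=0$.
\end{lem}

\begin{IEEEproof}
We work in the range of $\Pi$, which has dimension $n-\mathcal O(n^{0.6})$. Put $\tX_i=\Pi X_i\one\{A_{n,i}\le\rho\}$. Write $\Pi N_0=N^{(0)}+\dots+N^{(m)}$, where the summands are independent white Gaussian vectors of powers $u_0,u,\dots,u$.

Let $\cE$ be the event of Lemma~\ref{lem:reduce}, intersected with the following requirements: all products $\tX_i\cdot\tX_l$ with $i\ne l$ and all products $\tX_i\cdot N^{(g)}$ are at most $n^{0.9}$ in modulus, and each $|N^{(g)}|^2$ is within $n^{0.9}$ of its mean. By \eqref{eq:orth}, $\Prob(\cE)\ge\eta/2$ for large $n$.

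Let $\E'$ denote expectation given $\cE$. The conditional law is invariant under permutations of the users and under permutations of $N^{(1)},\dots,N^{(m)}$. In particular $\E'|\tX_i|^2\le na$. For $f>0$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E'\log f\le\log\E[\one_\cE f]+\log(2/\eta).
\end{equation}

Put $W_j=\tX_1+\dots+\tX_j+N^{(1)}$, so that $\E'|W_j|^2\le n(u+ja)+o(n)$. Let $p_j$ be the \emph{unconditional} density of $W_j$, and define
\[
V_j=-\log p_j,\qquad h_j=\E'V_j(W_j).
\]
Since the $\tX_i$ are bounded, every value of $V_j$ used below is bounded on $\cE$ for each $n$.

\emph{Step 1: proof of \eqref{eq:h1} and \eqref{eq:h2}.} The ratio $\phi_{u+ja}(W_j)/p_j(W_j)$ has mean one. By \eqref{eq:jensen}, $h_j\le n\log(\pi e(u+ja))+o(n)$. Also $h_0=n\log(\pi eu)+o(n)$, which gives \eqref{eq:h1}. Next, with $y=W_{j+1}$, the ratio
\[
\frac{p_j(y-\tX_1)\,p_j(y-\tX_2)}{p_{j+1}(y)\,p_{j-1}(y-\tX_1-\tX_2)}
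\]
has mean $\int p_{j+1}^2/p_{j+1}=1$. Applying \eqref{eq:jensen} and symmetry gives \eqref{eq:h2}.

\emph{Step 2: a bound on $\log M$.} Choose disjoint sets $S_g\subset\{2,\dots,J\}$ of sizes $j_g-1$, and let $S$ be their union. Put
\[
O_g=b\tX_1+\sum_{l\in S_g}\tX_l+N^{(g)}\quad(1\le g\le m),\qquad O_0=c_0\tX_1+N^{(0)}.
\]
Apply Lemma~\ref{lem:meta} to user $1$, with $O=(O_0,\dots,O_m)$ and $x=\Pi^\perp(cX_1+\sum_{l\in S}X_l)$. Let $\Omega$ consist of $G'$, the noise outside slot $0$, and the $X_l$ with $2\le l\le J$ and $l\notin S$. On $\cE$ we have $\tX_i=\Pi X_i$ and $|X_i|^2\le n^{1.1}$, so the hypotheses of that lemma hold. The conditional density of $O$ and our reference density are
\[
p=\phi_{u_0}(O_0-c_0\tX_1)\prod_{g=1}^mp_{j_g-1}(O_g-b\tX_1),\qquad
r=\phi_{u_0+c_0^2a}(O_0)\prod_{g=1}^mp_{j_g}(O_g).
\]
We omit $O_0$ if $u_0=0$. By \eqref{eq:jensen}, $\log M\le\E'\log(p/r)+o(n)$. The factors involving $O_0$ contribute at most $n\log(1+c_0^2a/u_0)+o(n)$. By symmetry, part $g$ contributes
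\begin{equation}\label{eq:part}
\E'V_j\big(W_j+(b-1)\tX_j\big)-h_{j-1},\qquad j=j_g .
\end{equation}

\emph{Step 3: the effect of the shift.} Put $q(y)=\Prob(\cE\mid W_j=y)$ and $\hat N(y)=\E'[N^{(1)}\mid W_j=y]$. For every $z$,
\[
\frac{p_j(y+z)}{p_j(y)}=\E\Big[e^{-(2N^{(1)}\cdot z+|z|^2)/u}\Bigm|W_j=y\Big]\ge q(y)\,e^{-(2\hat N(y)\cdot z+|z|^2)/u},
\]
by restricting to $\cE$ and applying Jensen's inequality. Also $\E'\log(1/q(W_j))\le\log(2/\eta)$ by \eqref{eq:jensen}. Writing $\hat N=\hat N(W_j)$, we get
\begin{equation}\label{eq:shift}
\E'V_j\big(W_j+(b-1)\tX_j\big)\le h_j+\frac{2(b-1)\,\E'[\hat N\cdot\tX_j]+n(b-1)^2a}u+\mathcal O(1).
\end{equation}

It remains to bound the linear term. We have $\E'[\hat N\cdot W_j]=\E'[N^{(1)}\cdot W_j]=nu+o(n)$ and $\E'[\hat N\cdot N^{(1)}]=\E'|\hat N|^2$. By symmetry among the first $j$ users,
\[
j\,\E'[\hat N\cdot\tX_j]=\E'[\hat N\cdot(W_j-N^{(1)})]=nu-\E'|\hat N|^2+o(n).
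\]
Jensen's inequality gives $\E'|\hat N|^2\le nu+o(n)$. The Cauchy--Schwarz inequality, applied to $\E'[\hat N\cdot W_j]$, gives $\E'|\hat N|^2\ge nu^2/(u+ja)-o(n)$. Hence
\[
-o(n)\le\E'[\hat N\cdot\tX_j]\le\frac{nua}{u+ja}+o(n).
\]
Use the lower bound in \eqref{eq:shift} if $b\le1$, and the upper bound if $b>1$. Substitution in \eqref{eq:part} gives \eqref{eq:h3}.
\end{IEEEproof}

\subsection{The Slope of the Covert Capacity}

\begin{thm}\label{thm:conv}
If $w\le1$, then $\limsup_{\eps\to0}C(\eps)/\eps\le\Gup$, where $\Gup$ is the infimum of the quantities
\begin{align}
&m^2L+(c-m)^2\rho+2m(c-m)_+\frac{\rho}{1+\rho},&&m=0,1,2,\dots,\label{eq:A}\\
&\tfrac12m^2\log(1+2\rho)+(c-m)^2\rho,&&m\text{ even},\ m\ge c,\label{eq:B}\\
&\tfrac12m^2\log(1+2c\rho/m)+c(c-m)\rho,&&m\text{ even},\ 2\le m\le c.\label{eq:C}
\end{align}
\end{thm}

\begin{IEEEproof}
The case $m=0$ of \eqref{eq:A} follows from Theorem~\ref{thm:noise}(a). Fix $m\ge1$ and $\gamma$, let $\eps$ be small, and let $R$ be achievable.

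For \eqref{eq:A}, apply Lemma~\ref{lem:many} with $b=c/m$, $u=1/m$, and every $j_g$ equal to $j=\lfloor J/m\rfloor$. By \eqref{eq:h2}, $h_j-h_{j-1}\le(h_j-h_0)/j+\mathcal O(1)$. Thus \eqref{eq:h1} and \eqref{eq:h3} give
\[
R\le\frac mj\log(1+mja)+\frac{2m(c-m)_+a}{1+mja}+(c-m)^2a .
\]
Since $Ja=\rho$, the right side multiplied by $J$ tends to \eqref{eq:A} as $J\to\infty$.

For even $m$, put $J'=\lfloor2J/m\rfloor$. Take half of the $j_g$ equal to $j$ and the other half equal to $J'+1-j$. Average \eqref{eq:h3} over $j=1,\dots,J'$. The differences telescope, so for $b\le1$ we obtain
\[
R\le\frac m{J'}\log\Big(1+\frac{J'a}u\Big)+\frac{m(b-1)^2a}u+\frac{c_0^2a}{u_0}.
\]
Multiply by $J$ and let $J\to\infty$. The choice $(b,u)=(c/m,1/m)$ gives \eqref{eq:B}, and the choice $(b,u)=(1,1/c)$ gives \eqref{eq:C}.

Finally, $J\eps\to1-4\gamma$ as $\eps\to0$, and $\gamma$ is arbitrary.
\end{IEEEproof}

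\begin{thm}\label{thm:main}
Consider the AWGN model \eqref{eq:model} with an arbitrary uninformed jammer.
\begin{enumerate}
\item[(a)] If $w>1$, then $C(\eps)=\log(1+c^2a_\eps)$ for all sufficiently small $\eps$, and $C(\eps)/\eps\to c^2\rho$.
\item[(b)] If $w\le1$ and $c\le1$, then
\[
\lim_{\eps\to0}\frac{C(\eps)}\eps=\min\big\{c^2\rho,\ \log(1+\rho)+(1-c)^2\rho\big\}.
\]
\item[(c)] If $w\le1$ and $c>1$, every limit point of $C(\eps)/\eps$ as $\eps\to0$ lies in $[\Glo,\Gup]$. These bounds satisfy
\begin{align*}
\Gup-\Glo&\le2\log2&&\text{if }c\le2,\\
\Gup/\Glo&\le1+\tfrac53\rho^2+\tfrac83\rho^3&&\text{if }c\ge2,\\
\Gup/\Glo&\le\lceil c\rceil+\tfrac12&&\text{always}.
\end{align*}
For fixed $c$, both equal $\operatorname{dist}(c,\mathbb Z)^2\rho+\mathcal O(\log\rho)$ as $\rho\to\infty$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Part (a) follows from Theorem~\ref{thm:noise}(a), because $a_\eps\to0$. For $c\le1$, the minimum over $j$ in Theorem~\ref{thm:ach} is attained at $j=0$ or $j=1$. These two values agree with \eqref{eq:A} for $m=0$ and $m=1$, which proves (b). The inclusion in (c) is Theorems~\ref{thm:ach} and~\ref{thm:conv}, and the comparisons are verified in Appendix B.
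\end{IEEEproof}

\section{Discussion}

\subsection{Noise Jamming and the Geometry}

Throughout cases (a) and (b), the optimal slope strictly exceeds the slope $c^2\rho/(1+\rho)$ of the best noise jammer. In case (b) with
\[
c\le c_*:=\frac12+\frac{L}{2\rho},
\]
the ratio is $1+\rho$. To first order in $\eps$, Bob then does as well as if he knew the jamming signal, although Willie hears the jammer at least as well as he does. In contrast, for $c\ge2$ and small $\rho$, part (c) shows that noise is nearly optimal.

The slope in (b) is strictly decreasing on $[c_*,1]$. In this range, \emph{improving} the link from Alice to Bob reduces the covert capacity for small $\eps$, because her signal becomes harder to tell from the imitations. For example, at $\rho=100$ the slope is $25$ at $c=1/2$ and about $4.6$ at $c=1$. The best noise jammer gives about $0.25$ and $0.99$, respectively.

\subsection{The Secret Key}

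The construction in \cite{sobers} keeps the whole codebook secret. In Lemma~\ref{lem:imitate} all codebooks are public, and the key serves only to keep the jammer's words out of the codebook that Alice is using. Hence, in case (b), the optimal slope is the same for a key of, say, $\log\log n$ bits as for an unlimited key.

\section{Conclusion}

We have shown that the covert capacity with an uninformed jammer is of order $\eps$ in every geometry. We have found the exact constant when Bob hears the jammer better than Willie does, and also whenever $c\le1$.

We have not found the exact constant when $w\le1$ and $c>1$, nor shown that the limit exists there. For $w\le1$, our matching results concern $\eps\to0$. The pulse construction may approach its limit very slowly, and we do not determine $C(\eps)$ for fixed $\eps$. Extending the converse to the block fading channels of \cite{sobers} is also left open.

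\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:pulse}}

Fix $0<\rho'<\rho$, $0<L'<\log(1+\rho')$, and $\lambda>0$. Put $\beta=\rho'/\lambda$, $r=L'/\lambda$, and $F=\lceil e^{dr}\rceil$. Draw $v_1,\dots,v_F$ independently from $\CN(0,\beta I_d)$. We let $d\to\infty$ first, and then $\lambda\to\infty$.

Write $W=v_{f_1}+\dots+v_{f_Q}+N$, where $Q$ is Poisson$(\lambda)$ and $f_0,f_1,\dots$ are independent uniform indices. Given the dictionary, $W$ has density
\[
p(y)=\sum_{(n_f)\in\mathbb Z_{\ge0}^F}\ \prod_{f}\frac{e^{-\lambda/F}(\lambda/F)^{n_f}}{n_f!}\ \phi_1\Big(y-\sum_fn_fv_f\Big).
\]
Put $y=W+cv_{f_0}$ and $\bar D=F^{-1}\sum_fD(P_{W+cv_f}\|P_W)$. Given the dictionary, $\bar D=\E[-\log p(y)]-h(W)$, where the differential entropy satisfies
\begin{equation}\label{eq:ent}
h(W)\le d\log(\pi e)+H(Q)+\lambda\log F .
\end{equation}

\emph{The cross-entropy.} Fix $Q=q$ and a small $\tau>0$. With probability tending to one, $f_0,\dots,f_q$ are distinct and the Gram matrix of
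\[
N,\ v_{f_0}/\sqrt\beta,\ \dots,\ v_{f_q}/\sqrt\beta
\]
is at least $(1-\tau)dI$. Condition on such indices and vectors, and average $p(y)$ over the rest of the dictionary.

Consider the term with counts $(n_f)$. Put $j=n_{f_0}$, and let $\ell$ be the number of $t\in\{1,\dots,q\}$ with $n_{f_t}=0$. Its Gaussian factor averages to $\phi_s(z)$ for some $s\ge1$, where
\[
z=N+(c-j)v_{f_0}+\sum_{t=1}^q(1-n_{f_t})v_{f_t},\qquad
|z|^2\ge(1-\tau)d\,\big(1+\beta\ell+\beta(c-j)^2\big).
\]
For every $s$ we have $\phi_s(z)\le(\pi e|z|^2/d)^{-d}$. The Poisson weight of the counts at $f_0,\dots,f_q$ is at most $F^{-(j+q-\ell)}\prod_{t=0}^q\lambda^{n_{f_t}}/n_{f_t}!$, and the weights of the other counts sum to one. The conditional mean of $p(y)$ is therefore at most
\[
e^{\lambda(q+1)}\,(\pi e(1-\tau))^{-d}\,e^{-d(qr+\psi(q))},
\]
where
\[
\psi(q)=\min_{j\ge0,\ 0\le\ell\le q}\big[(j-\ell)r+\log(1+\beta\ell+\beta(c-j)^2)\big].
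\]
Jensen's inequality turns this into a lower bound on the conditional mean of $-\log p(y)$. Since $-\log p\ge d\log\pi>0$ everywhere, we may discard the exceptional event and apply Fatou's lemma to the sum over $q$. Subtracting \eqref{eq:ent}, using $\E Q=\lambda$, and letting $\tau\to0$, we find
\begin{equation}\label{eq:Dbar}
\liminf_{d\to\infty}\E\bar D/d\ge\E\psi(Q).
\end{equation}

\emph{The limit in $\lambda$.} Choose $\theta,\sigma>0$ such that $\log(1+\rho'x)-L'x\ge\sigma$ whenever $|x-1|\le\theta$. The bracket defining $\psi$ is concave in $\ell$, so its minimum is at $\ell=0$ or $\ell=q$. If $|q/\lambda-1|\le\theta$, its value at $\ell=q$ is at least $\sigma$. At $\ell=0$, its minimum over $j$ is
\[
\psi_0=\min_{j\ge0}\big[jL'/\lambda+\log(1+(c-j)^2\rho'/\lambda)\big]\le c^2\rho'/\lambda .
\]
Hence $\psi(q)=\psi_0$ for all these $q$ once $\lambda$ is large. For the other $q$ we use $\psi(q)\ge-qr$. The Poisson tail bound gives $\E[Q\one\{|Q/\lambda-1|>\theta\}]\to0$, and so
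\[
\liminf_{\lambda\to\infty}\lambda\,\E\psi(Q)\ge\lim_{\lambda\to\infty}\lambda\psi_0=\min_{j\ge0}\big[jL'+(c-j)^2\rho'\big].
\]

\emph{Choice of dictionary.} For fixed $\lambda$, Chebyshev's inequality and a union bound show that the required power constraint fails with probability $\mathcal O(d/F)\to0$. Data processing gives $\bar D\le c^2F^{-1}\sum_f|v_f|^2$, so $\bar D/d$ is bounded in $L^2$. Thus \eqref{eq:Dbar} still holds when the expectation is restricted to dictionaries that meet the constraint. Take $\rho'$ close to $\rho$ and $L'$ close to $L$, then $\lambda$ large, and then $d$ large. This proves the lemma. \hfill$\blacksquare$

\subsection*{B. Comparison of the Bounds in Theorem~\ref{thm:main}(c)}

Let $j$ minimize $jL+(c-j)^2\rho$. Since $c>1$ and $L<\rho$, we have $1\le j\le\lceil c\rceil$.

Suppose first that $c\le2$. If $j=2$, then \eqref{eq:B} with $m=2$ gives
\[
\Gup-\Glo\le2\log\frac{1+2\rho}{1+\rho}\le2\log2 .
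\]
If $j=1$, comparison with $j=2$ gives $2(c-1)\rho\le\rho+L$. Then \eqref{eq:A} with $m=1$ gives
\[
\Gup-\Glo\le\frac{\rho+L}{1+\rho}\le1+e^{-2}<2\log2 .
\]

Suppose next that $c\ge2$. Take $m=2\lfloor c/2\rfloor\ge c/2$ in \eqref{eq:C}, and use $\log(1+x)\le x-x^2/2+x^3/3$. This gives $\Gup\le c^2(\rho-\rho^2+\frac83\rho^3)$. Dividing by $c^2\rho/(1+\rho)\le\Glo$ gives the second comparison.

For any $c>1$, take $m=j$ in \eqref{eq:A}. Its first two terms sum to at most $j\Glo$. Its third term is at most $\Glo/2$, because $2j(c-j)_+\le c^2/2$. This gives the third comparison.

Finally, $\Glo\ge\operatorname{dist}(c,\mathbb Z)^2\rho$. Taking $m$ in \eqref{eq:A} to be an integer nearest to $c$ gives the statement about large $\rho$. \hfill$\blacksquare$

\end{document}
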